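\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\kmin}{k\text{-}\mathrm{min}}
\newcommand{\kmax}{k\text{-}\mathrm{max}}
\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\OMIN}{OMIN}
\DeclareMathOperator{\OMAX}{OMAX}

\title[Partially Entanglement Breaking Maps by a Trace Test]{A trace proof of the operator system characterization of partially entanglement breaking maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Xhabli gives six equivalent descriptions of the $k$-partially entanglement breaking maps from $M_p$ to $M_m$, one of which is complete positivity from $\OMIN_k(M_p)$ to $\OMAX_k(M_m)$. We give a short proof of the whole theorem from the definitions. The map is composed with a $k$-positive map in the opposite direction. The $k$-minimal structure makes one of the two compositions completely positive, the $k$-maximal structure does so for the other, and the two compositions have the same trace. A single separation argument then produces Kraus operators of rank at most $k$ in both cases.
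\end{abstract}

\maketitle

\section{Introduction}

Since the work of Choi and Effros~\cite{CE}, an operator system has been understood as a sequence of matrix cones, and one ordered space may carry many such sequences. Paulsen, Todorov and Tomforde~\cite{PTT} constructed the two extreme ones, OMIN and OMAX, and used them to describe the entanglement breaking maps of Horodecki, Shor and Ruskai~\cite{HSR}. Xhabli~\cite{X} introduced the structures $\OMIN_k$ and $\OMAX_k$, and obtained the corresponding description \cite[Theorem 6.9]{X} of the $k$-partially entanglement breaking maps of Chru\'sci\'nski and Kossakowski~\cite{CK}. Her result has since been applied to completely bounded norms of $k$-positive maps~\cite{ADMPR}.

The difficulty in the theorem is to connect a condition on the domain, expressed by $\OMIN_k$, with a condition on the range, expressed by $\OMAX_k$. In~\cite{X} this is done by computing the dual cones of both structures, showing that $\OMIN_k(M_n)$ and $\OMAX_k(M_n)$ are dual operator systems, and passing to adjoint maps. The shortest earlier proof that we know is due to Johnston, Kribs, Paulsen and Pereira \cite[Theorem 5 and Corollary 6]{JKPP}, who treat three of the six conditions for maps of $M_n$ into itself. They identify the $k$-minimal cones with the $k$-block positive matrices, using the Choi--Kraus theorem, and the $k$-maximal cones with the matrices of Schmidt number at most $k$. They then appeal to~\cite{CK}, which rests on the Choi--Jamio{\l}kowski correspondence and on the Terhal--Horodecki criterion~\cite{TH}. A treatment within the theory of mapping cones is given in~\cite{JS}.

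In this paper the connection is made by the identity
$$\Tr(\phi\circ\theta)=\Tr(\theta\circ\phi),$$
where $\Tr$ is the trace of a linear operator on a vector space. As a result, neither family of cones has to be identified or dualized, and we need no adjoint maps, no Choi--Jamio{\l}kowski correspondence and no criterion for the Schmidt number. Choi's theorems are not assumed either, since what we need of them drops out of the argument. One separation step remains. Apart from linear algebra, the only results we quote are the two facts about convex sets stated in Section~\ref{prel}.

Our contribution is this route, and its ingredients are known. The trace test of Section~\ref{test} is a form of the duality of Eom and Kye~\cite{EK} between $k$-positive maps and Schmidt rank at most $k$; see also~\cite{SSZ}. For $k=1$ it is stated with the same trace pairing, and for general cones, in~\cite{AM}. Testing a map by composing it with positive or $k$-positive maps is an idea found in \cite{HSR, CK, SSZ}, and recently in~\cite{M} for C$^*$-algebras. We also use special cases of the universal properties in \cite[Theorems 3.7 and 4.6]{X}, and our manipulations with vectors of Schmidt rank at most $k$ are like those in \cite{X, JKPP}. Whatever we use from these sources is proved below.

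Section~\ref{prel} collects the definitions. In Section~\ref{test} we prove the trace test, and in Section~\ref{kpeb} we deduce Xhabli's theorem from it.

\section{Preliminaries}\label{prel}

We write $M_{p,m}$ for the complex $p\times m$ matrices, $M_p=M_{p,p}$, and $e_i$ for the standard basis vectors. All maps are linear and all sums are finite. We identify $M_n(M_p)$ with $M_n\otimes M_p$ and put $\phi^{(n)}=\mathrm{id}_n\otimes\phi$. A map $\phi$ between matrix algebras is {\bf $n$-positive} if $\phi^{(n)}$ preserves positive semi-definiteness, and {\bf completely positive} if this holds for all $n$. For $A\in M_{p,m}$, the map
$$\Ad_A:M_p\to M_m,\qquad \Ad_A(X)=A^*XA,$$
is completely positive, because $\Ad_A^{(n)}=\Ad_{I_n\otimes A}$. For $Z\in M_{n,k}$ and $D\in M_k(M_m)$, we abbreviate $(Z\otimes I_m)D(Z\otimes I_m)^*$ to $ZDZ^*$.

\begin{defn}[\cite{X}]
Let $S_k(M_p)$ be the set of unital $k$-positive maps from $M_p$ to $M_k$. The {\bf super $k$-minimal operator system} $\OMIN_k(M_p)$ is the space $M_p$ with the cones
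$$C_n^{\kmin}(M_p)=\{X\in M_n(M_p):\psi^{(n)}(X)\ge0\text{ for all }\psi\in S_k(M_p)\}.$$
Let $D_n^{\kmax}(M_m)$ be the set of sums of matrices $ZDZ^*$, with $Z\in M_{n,k}$ and $D\in M_k(M_m)^+$. The {\bf super $k$-maximal operator system} $\OMAX_k(M_m)$ is the space $M_m$ with the cones
$$C_n^{\kmax}(M_m)=\{Y\in M_n(M_m):Y+rI_{nm}\in D_n^{\kmax}(M_m)\text{ for all }r>0\}.$$
\end{defn}

A matrix algebra written without OMIN or OMAX carries its positive semi-definite cones. A map $\phi$ between any two of these systems is completely positive if each $\phi^{(n)}$ sends the $n$-th cone into the $n$-th cone. Taking $D=I_{km}$ and $Z=e_ie_1^*$ and summing over $i$ shows that $I_{nm}\in D_n^{\kmax}(M_m)$. Hence
$$D_n^{\kmax}(M_m)\subseteq C_n^{\kmax}(M_m)\subseteq M_n(M_m)^+,$$
where the second inclusion comes from letting $r\to0$.

\begin{defn}
A vector of $\bb C^n\otimes\bb C^p$ has {\bf Schmidt rank} at most $k$ if it is a sum of $k$ elementary tensors. A functional on $M_n\otimes M_p$ is {\bf $k$-separable} if it is a sum of functionals $X\mapsto\xi^*X\xi$, with each $\xi$ of Schmidt rank at most $k$. A map $\phi:M_p\to M_m$ is {\bf $k$-partially entanglement breaking} if, for each $n$ and each state $s$ on $M_n\otimes M_m$, the functional $s\circ\phi^{(n)}$ is $k$-separable.
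\end{defn}

\noindent{\bf Note:} In~\cite{X}, $k$-separability is phrased through density matrices. The density matrix assigned there to $X\mapsto\xi^*X\xi$ is $\bar\xi\,\bar\xi^{\,*}$, and conjugation preserves Schmidt rank, so the two definitions agree. Since $\phi$ need not be unital, $s\circ\phi^{(n)}$ is not required to be normalized, and it may be zero.

\medskip

The usual trace of a matrix is denoted by $\tr$. For a map $\alpha:M_n\to M_n$, we let $\Tr(\alpha)$ be its {\bf trace as a linear operator} on the $n^2$-dimensional space $M_n$. Thus $\Tr(\phi\circ\theta)=\Tr(\theta\circ\phi)$ for all $\phi:M_p\to M_m$ and $\theta:M_m\to M_p$. If $g$ is a linear functional on $M_n$ and $W\in M_n$, then the operator $Y\mapsto g(Y)W$ has trace $g(W)$.

Finally, we use two standard facts about a finite-dimensional real vector space.
\begin{itemize}
\item[(A)] The convex hull of a compact set is compact \cite[Theorem 17.2]{R}.
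\item[(B)] If a point lies outside a nonempty closed convex cone, then some linear functional is negative at the point and nonnegative on the cone \cite[Corollary 11.7.1]{R}.
\end{itemize}

\section{The Trace Test for Kraus Operators of Rank at Most $k$}\label{test}

In this section $p$, $m$ and $k$ are arbitrary positive integers. We first rewrite the definition of $k$-positivity in terms of traces.

\begin{lemma}\label{trace}
A map $\theta:M_m\to M_p$ is $k$-positive if and only if $\Tr(\Ad_A\circ\theta)\ge0$ for all $A\in M_{p,m}$ of rank at most $k$. In particular, for every $n$, an $n$-positive map from $M_n$ to itself has nonnegative trace.
\end{lemma}

\begin{proof}
The matrices of rank at most $k$ are those of the form $A=\sum_{i=1}^kb_ic_i^*$, with $b_i\in\bb C^p$ and $c_i\in\bb C^m$. Put $b=\sum_ie_i\otimes b_i$ and $c=\sum_ie_i\otimes c_i$. Since $\Ad_A(\theta(Y))=\sum_{i,j}\big(b_i^*\theta(Y)b_j\big)\,c_ic_j^*$, we have
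$$\Tr(\Ad_A\circ\theta)=\sum_{i,j=1}^kb_i^*\,\theta(c_ic_j^*)\,b_j=b^*\,\theta^{(k)}(cc^*)\,b.$$
Every element of $M_k(M_m)^+$ is a sum of matrices $cc^*$, so the right-hand side is nonnegative for all $b$ and $c$ exactly when $\theta$ is $k$-positive. For the last assertion, take $p=m=k=n$ and $A=I_n$.
\end{proof}

\begin{prop}[Trace test]\label{key}
Let $\phi:M_p\to M_m$ be a positive map such that $\Tr(\phi\circ\theta)\ge0$ for every $k$-positive map $\theta:M_m\to M_p$. Then $\phi$ is a sum of maps $\Ad_A$ with $\rank A\le k$.
\end{prop}

\begin{proof}
We work in the real vector space of $*$-preserving maps from $M_p$ to $M_m$, which contains all positive maps. Restriction identifies $*$-preserving maps with real-linear maps between the self-adjoint parts, and it does not change traces. Hence every linear functional on our space has the form $\alpha\mapsto\Tr(\alpha\circ\theta)$ for some $*$-preserving $\theta:M_m\to M_p$.

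Let $\cl K$ be the convex cone of sums of maps $\Ad_A$ with $\rank A\le k$. Its elements are the nonnegative multiples of the elements of
$$\cl G=\mathrm{conv}\{\Ad_A:\rank A\le k,\ \tr(A^*A)=1\}.$$
The set $\cl G$ is compact by (A), and $\tr\gamma(I_p)=1$ for all $\gamma\in\cl G$. So $\cl K$ is closed: if $t_j\gamma_j\to\alpha$ with $t_j\ge0$ and $\gamma_j\in\cl G$, then $t_j\to\tr\alpha(I_p)$, and a subsequence of $(\gamma_j)$ converges in $\cl G$.

If $\phi\notin\cl K$, then (B) gives a map $\theta$ with $\Tr(\phi\circ\theta)<0$ and with $\Tr(\Ad_A\circ\theta)\ge0$ whenever $\rank A\le k$. By Lemma~\ref{trace} this $\theta$ is $k$-positive, which contradicts the hypothesis.
\end{proof}

The case $m=k$ yields classical results of Choi and Kraus \cite{C72, C75, K}.

\begin{cor}\label{choi}
Every $k$-positive map $\psi:M_p\to M_k$ is a sum of maps $\Ad_B$ with $B\in M_{p,k}$, and is therefore completely positive.
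\end{cor}

\begin{proof}
If $\theta:M_k\to M_p$ is $k$-positive, then $\psi\circ\theta$ is a $k$-positive map from $M_k$ to itself, so $\Tr(\psi\circ\theta)\ge0$ by Lemma~\ref{trace}. Now apply Proposition~\ref{key}.
\end{proof}

\section{The Characterization of $k$-Partially Entanglement Breaking Maps}\label{kpeb}

\begin{thm}[{Xhabli \cite[Theorem 6.9]{X}}]\label{main}
Fix $1\le k\le\min(p,m)$. For a linear map $\phi:M_p\to M_m$, each of the conditions below implies all the others.
\begin{itemize}
\item[(i)] $\phi$ is completely positive from $\OMIN_k(M_p)$ to $M_m$.
\item[(ii)] $\phi$ is a $k$-partially entanglement breaking map.
\item[(iii)] $\phi$ is completely positive from $M_p$ to $\OMAX_k(M_m)$.
\item[(iv)] $\phi(X)=\sum_lW_l\psi_l(X)W_l^*$ for finitely many matrices $W_l\in M_{m,k}$ and completely positive maps $\psi_l:M_p\to M_k$.
\item[(v)] $\phi(X)=\sum_lA_l^*XA_l$ for finitely many $A_l\in M_{p,m}$ with $\rank A_l\le k$.
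\item[(vi)] $\phi$ is completely positive from $\OMIN_k(M_p)$ to $\OMAX_k(M_m)$.
\end{itemize}
\end{thm}

\begin{proof}
$(1)$ {\it Each of (i), (iii) and (iv) implies (v).}

Under (i) or (iii) the map $\phi$ is positive, because $M_p^+\subseteq C_1^{\kmin}(M_p)$ and $C_1^{\kmax}(M_m)\subseteq M_m^+$. So by Proposition~\ref{key} it suffices, in these two cases, to take a $k$-positive map $\theta:M_m\to M_p$ and show that $\Tr(\phi\circ\theta)\ge0$.

Assume (i). For each $\psi\in S_k(M_p)$, the map $\psi\circ\theta:M_m\to M_k$ is $k$-positive, hence completely positive by Corollary~\ref{choi}. This says that $\theta:M_m\to\OMIN_k(M_p)$ is completely positive. Therefore $\phi\circ\theta:M_m\to M_m$ is completely positive, and $\Tr(\phi\circ\theta)\ge0$ by Lemma~\ref{trace}.

Assume (iii). For $Z\in M_{n,k}$ and $D\in M_k(M_m)^+$ we have
$$\theta^{(n)}(ZDZ^*)=Z\theta^{(k)}(D)Z^*\ge0.$$
So if $Y\in C_n^{\kmax}(M_m)$, then $\theta^{(n)}(Y+rI_{nm})\ge0$ for all $r>0$, and thus $\theta^{(n)}(Y)\ge0$. This says that $\theta:\OMAX_k(M_m)\to M_p$ is completely positive. Therefore $\theta\circ\phi:M_p\to M_p$ is completely positive, and $\Tr(\phi\circ\theta)=\Tr(\theta\circ\phi)\ge0$ by Lemma~\ref{trace}.

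Assume (iv). By Corollary~\ref{choi}, $\phi$ is a sum of maps $\Ad_{BW_l^*}$ with $B\in M_{p,k}$, and $\rank(BW_l^*)\le k$.

\medskip\noindent
$(2)$ {\it (v) implies (iv), (ii) and (vi).}

These three conditions are preserved by sums, so we may take $\phi=\Ad_A$ with $\rank A\le k$. Choose an isometry $V\in M_{p,k}$ whose range contains that of $A$, and put $W=A^*V\in M_{m,k}$. Then $A=VW^*$, and
$$\phi(X)=W\,\Ad_V(X)\,W^*\quad\text{with}\quad\Ad_V\in S_k(M_p).$$
This is (iv).

A state on $M_n\otimes M_m$ is a sum of functionals $Y\mapsto\eta^*Y\eta$, and $\eta^*\phi^{(n)}(X)\eta=\xi^*X\xi$ with $\xi=(I_n\otimes A)\eta$. The vector $\xi$ lies in $\bb C^n\otimes V\bb C^k$, so it has Schmidt rank at most $k$. This is (ii).

Let $X\in C_n^{\kmin}(M_p)$. Then $\Ad_V^{(n)}(X)$ is positive semi-definite, so it is a sum of matrices $zz^*$ with $z=\sum_{j=1}^kz_j\otimes e_j\in\bb C^n\otimes\bb C^k$. Let $Z\in M_{n,k}$ have columns $z_j$, and let $d=\sum_{j=1}^ke_j\otimes We_j$. Then
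$$(I_n\otimes W)z=\sum_{j=1}^kz_j\otimes We_j=(Z\otimes I_m)d.$$
Hence $\phi^{(n)}(X)$ is a sum of matrices $Z(dd^*)Z^*$, and so it belongs to $D_n^{\kmax}(M_m)\subseteq C_n^{\kmax}(M_m)$. This is (vi).

\medskip\noindent
$(3)$ {\it (ii) implies (i), and (vi) implies (iii).}

Let $X\in C_n^{\kmin}(M_p)$ and $\xi=\sum_{j=1}^ku_j\otimes v_j\in\bb C^n\otimes\bb C^p$. Choose an isometry $V\in M_{p,k}$ whose range contains every $v_j$. Then $\xi=(I_n\otimes V)z$ for some $z$, and $\xi^*X\xi=z^*\Ad_V^{(n)}(X)z\ge0$. Thus every $k$-separable functional is nonnegative at $X$. Under (ii) we get $s(\phi^{(n)}(X))\ge0$ for every state $s$, so $\phi^{(n)}(X)\ge0$. This is (i).

Lastly, Corollary~\ref{choi} gives $M_n(M_p)^+\subseteq C_n^{\kmin}(M_p)$ for all $n$, so (vi) implies (iii).

\medskip

We have shown (v)$\Rightarrow$(ii)$\Rightarrow$(i)$\Rightarrow$(v), (v)$\Rightarrow$(vi)$\Rightarrow$(iii)$\Rightarrow$(v) and (v)$\Leftrightarrow$(iv), which completes the proof.
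\end{proof}

\end{document}
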